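\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dom}{\mathcal{D}}
\newcommand{\sSS}{\mathfrak{S}}
\newcommand{\sss}{\mathfrak{s}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\YY}{\mathfrak{Y}}
\newcommand{\ww}{\mathfrak{w}}
\newcommand{\WW}{\mathscr{W}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Bernoulli property of unlabeled dynamics of Dyson's model in infinite dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the stationary diffusion of infinitely many logarithmically repelling Brownian particles whose equilibrium state is the sine$_\beta$ random point field. Its ergodicity was proved by Osada and Osada for $\beta=2$ and by Assiotis and Suzuki for all $\beta>0$. We determine this dynamical system up to isomorphism. For every $\beta>0$, the action of the space-time shifts is isomorphic to the translation action on the Poisson point process on $\R^2$. In particular, the time shift is the Bernoulli flow of infinite entropy, and the sine$_\beta$ random point field is isomorphic to the Poisson point process on $\R$.
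\end{abstract}

\section{Introduction}\label{s:1}

For $\beta>0$, consider the infinite-dimensional stochastic differential equation (ISDE)
\begin{equation}\label{:isde}
X_i(t)-X_i(0)=B_i(t)+\frac\beta2\int_0^t\lim_{R\to\infty}\sum_{j\ne i,\ |X_j(s)|\le R}\frac{ds}{X_i(s)-X_j(s)}\qquad(i\in\Z),
\end{equation}
known as Dyson's model in infinite dimensions. Spohn \cite{Spo} constructed its equilibrium semigroup for $\beta=2$. Osada \cite{o.dfa,o.isde,o.rm} constructed the diffusion and showed that it solves \eqref{:isde} for $\beta=1,2,4$. Tsai \cite{Tsai} obtained strong solutions for $\beta\ge1$.

We work with the unlabeled dynamics, defined as follows. Let $\sSS$ be the space of locally finite configurations $\sss=\sum_i\delta_{x_i}$ on $\R$ with the vague topology, and write $\la\varphi,\sss\ra=\sum_i\varphi(x_i)$. Let $\mu$ be the sine$_\beta$ random point field of intensity one \cite{KS,VV}. Set
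\[
\E(f,g)=\frac12\int_{\sSS}\sum_i\partial_if\,\partial_ig\,d\mu ,
\]
where $\partial_i$ is the derivative in the position of the $i$th particle. Let $\dom_\circ$ be the set of bounded, local, smooth functions of finite energy. For every $\beta>0$, the form $(\E,\dom_\circ)$ is closable on $L^2(\mu)$, and its closure $(\E,\dom)$ is a strongly local quasi-regular Dirichlet form; see \cite{o.dfa,o.rm,Suz.c} and \cite[Theorem 1.5]{AS.c}. Let $T_t$ be its semigroup, and let $\XX=(\XX_t)_{t\in\R}$ be the associated stationary diffusion. We denote the law of $\XX$ on $\WW=C(\R;\sSS)$ by $\PP$.

For $z=(a,s)\in\R^2$, define the space-time shift
\[
(\theta_z\ww)_t=\ww_{t+s}(\,\cdot+a).
\]
Because $\mu$ and $(\E,\dom)$ are translation invariant, every $\theta_z$ preserves $\PP$.

Osada and Osada \cite{OO} proved that $\PP$ is ergodic under the time shift when $\beta=2$. Suzuki \cite{Suz.e} gave a general criterion for ergodicity in terms of number rigidity and tail triviality. Assiotis and Suzuki \cite{AS.t} recently proved that $\mu$ is tail trivial, and deduced ergodicity for all $\beta>0$. Spatial mixing of $\PP$ for $\beta=2$ appears in \cite{OS}. For a reversible diffusion, ergodicity implies mixing and the Kolmogorov property. These properties do not determine the system: there are Kolmogorov systems that are not Bernoulli, even among skew products over Bernoulli shifts \cite{Kal}.

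Two measure-preserving actions of a group are called isomorphic if a measure-preserving bijection, defined modulo null sets, intertwines them. Our main result identifies the isomorphism class of Dyson's model.

\begin{theorem}\label{t:1}
For every $\beta>0$, the system $(\WW,\PP,\{\theta_z\}_{z\in\R^2})$ is isomorphic to the translation action of $\R^2$ on the homogeneous Poisson point process on $\R^2$.
\end{theorem}

The translation flow of the Poisson point process on $\R$ is the Bernoulli flow of infinite entropy. Restricting the action in Theorem \ref{t:1}, we obtain the following.

\begin{theorem}\label{t:2}
Let $\beta>0$.
\\(1) The time shift $(\WW,\PP,\{\theta_{(0,t)}\}_{t\in\R})$ is the Bernoulli flow of infinite entropy. The same holds for $\{\theta_{tv}\}_{t\in\R}$ for every $v\in\R^2\setminus\{0\}$.
\\(2) Under translations, the sine$_\beta$ random point field is isomorphic to the Poisson point process on $\R$.
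\end{theorem}

Thus the stationary dynamics at all temperatures are mutually isomorphic. This includes the range $\beta<1$, in which particles collide \cite{AS.c,AS.t}. To our knowledge, Theorem \ref{t:1} and Theorem \ref{t:2} (1) are new for every $\beta$, including $\beta=2$. For $\beta=2$, Theorem \ref{t:2} (2) is due to S.~Osada \cite{SO}, following work of Lyons and Steif \cite{LS} on lattices. Their proofs use Hermitian determinantal kernels, which are not available here. The theorems cannot be supplemented by a uniform mixing estimate, because $\XX$ is not strongly mixing in the sense of Rosenblatt (Remark \ref{r:mix}).

\medskip
The proof runs as follows. We show that, in most of a large space-time box, $\XX$ is close to a copy $\YY$ that is independent of $\XX_0$ and uses only the noise inside the box (Theorem \ref{t:box}). The copies attached to disjoint boxes are then independent, and Ornstein's theory applies.

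The obvious choice is to drive $\XX$ and $\YY$ by the same Brownian motions. This brings their gaps together, but the two configurations still differ by a slowly varying translation of order one. We must remove this translation without changing the law of $\YY$. On large scales it solves a linear equation, whose response to the noise is a two-dimensional Gaussian free field. The scale invariance of this field provides infinitely many independent modes of the same strength at each point. By recoupling these modes one scale after another, we turn the remaining translation into a martingale that tends to zero (Lemma \ref{l:gauss}).

Several ideas have earlier sources. Matching a phase by repeated attempts on nested scales is in the spirit of Rudolph's theorem on isometric extensions \cite{Rud}. That theorem does not apply directly, because our phase is a real translation that also moves the labels. Approximation by independent blocks goes back to Shields \cite{Shi}. The energy estimate for two solutions with common noise follows Funaki and Spohn \cite{FS}. The comparison of their difference with a nonlocal heat equation is familiar from \cite{BEYY}.

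\medskip
Section \ref{s:2} estimates the gaps and derives \eqref{:isde} for all $\beta>0$. Section \ref{s:3} linearizes the ISDE. Section \ref{s:4} contains the Gaussian coupling, and Section \ref{s:5} transfers it to the particle system. Theorems \ref{t:1} and \ref{t:2} are proved in Sections \ref{s:6} and \ref{s:7}.

\section{Gap estimates and the ISDE}\label{s:2}

Throughout, $C$ denotes a constant depending only on $\beta$ and the exponents of the norms involved. Further dependence is shown by a subscript. We quote three facts.

\smallskip\noindent(A1) The circular $\beta$-ensemble of $n$ points on $\R/n\Z$, with density proportional to $\prod_{i<j}|\sin(\pi(x_i-x_j)/n)|^\beta$, converges locally in law to $\mu$. The limit is simple and translation invariant, and has infinitely many points on each half-line \cite{KS,Nak,VV}.

\smallskip\noindent(A2) In this ensemble, the number of points in an arc of length $\ell$ has variance at most $C\log(2+\ell)$, uniformly in $n$ \cite{NV}.

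\smallskip\noindent(A3) Let $I$ be a bounded interval. Under $\mu$, the configuration $\eta$ outside $I$ determines the number of points in $I$. Given $\eta$, these points have density proportional to $\prod_{i<j}|x_i-x_j|^\beta\prod_i\omega(x_i)$, where $\omega(x)=\lim_{R\to\infty}\prod_{y\in\eta,|y|\le R}|1-x/y|^\beta$ \cite[Theorem 1.1]{DHLM}.

\smallskip
Let $\mu^0$ be the Palm measure of $\mu$, with the points ordered so that $x_0=0$. The gap sequence is stationary under $\mu^0$. For an ordered sequence $(x_i)_{i\in\Z}$ and $k\ge1$, set $G_{i,k}=x_{i+k}-x_i$.

\begin{lemma}\label{l:gap}
Let $1\le q<\infty$ and $1\le p<1+\beta$. Under $\mu^0$,
\begin{equation}\label{:gap}
\|G_{i,k}-k\|_q\le C\sqrt{\log(k+1)},\qquad\|1/G_{i,k}\|_p\le C/k .
\end{equation}
\end{lemma}

\begin{proof}
A Palm expectation is the expectation of a sum over the points in a unit interval. Hence, by (A1) and Fatou's lemma, it suffices to prove the bounds for the circular ensemble with $n$ large. Seen from a uniformly chosen particle, the points $0=x_0<x_1<\dots<x_{n-1}<n$ have a log-concave density, and $x_k$ has mean $k$.

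Let $a\ge1$. Suppose that the $k$th successor of a particle in $[0,1)$ is at a distance outside $[k-a,k+a]$. Then either $a<k$ and $[0,k-a+1]$ contains at least $k+1$ points, or $[1,k+a]$ contains at most $k-1$ points. By (A2) and the Chebyshev and Cauchy--Schwarz inequalities, the Palm probability of $\{|x_k-k|>a\}$ is at most $Ca^{-1}\sqrt{\log(2+k+a)}$. This is less than $1/4$ when $a$ is a large constant multiple of $\sqrt{\log(k+1)}$. Borell's lemma for log-concave measures \cite{Bor} now gives the first bound.

The joint density remains log-concave after division by $x_1^\beta$, because $\sin y/y$ is log-concave on $(0,\pi)$. By Pr\'ekopa's theorem, the density $g$ of $x_1$ is $s^\beta$ times a log-concave function. Let $g_*$ be the Gamma density proportional to $s^\beta e^{-(1+\beta)s}$, which also has mean one. Since $g/g_*$ is log-concave and the means agree, $g-g_*$ is nonnegative on an interval $[s_1,s_2]\subset(0,\infty)$ and nonpositive outside it. Subtracting from $s^{-p}$ its chord through $s_1$ and $s_2$, we obtain $\int s^{-p}g\,ds\le\int s^{-p}g_*\,ds<\infty$. The case of general $k$ follows from $1/G_{0,k}\le k^{-2}\sum_{j=0}^{k-1}1/G_{j,1}$.
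\end{proof}

We introduce
\begin{gather*}
\sigma_{i,k}=\frac\beta2\Big(\frac1{G_{i,k}}-\frac1k\Big),\qquad
r_{i,k}=\frac\beta2\,\frac{(G_{i,k}-k)^2}{k^2G_{i,k}},\\
b_i=\sum_{k\ge1}(\sigma_{i-k,k}-\sigma_{i,k}),\qquad
\Pi_i=\sum_{(j,k):\ j\le i<j+k}r_{j,k}.
\end{gather*}
By Lemma \ref{l:gap} and H\"older's inequality, for $1\le p<1+\beta$,
\begin{equation}\label{:force}
\|\sigma_{i,k}\|_p\le\frac{C\sqrt{\log(k+1)}}{k^2},\quad
\|r_{i,k}\|_p\le\frac{C\log(k+1)}{k^3},\quad
\|b_i\|_p+\|\Pi_i\|_p\le C .
\end{equation}
Lemma \ref{l:gap} also gives $x_j/j\to1$ a.s. Hence $b_i$ coincides a.s.\ with the drift in \eqref{:isde}. Moreover, $\sum_{x_i\in I}|b_i|\in L^1(\mu)$ for every bounded interval $I$.

The next lemma is known for $\beta=1,2,4$ \cite{o.isde}. Let $\FF_t=\sigma[\XX_s;s\le t]$.

\begin{lemma}\label{l:isde}
Almost surely, $\XX_t=\sum_{i\in\Z}\delta_{X_i(t)}$ for continuous paths $X_i\le X_{i+1}$, unique up to a shift of the labels. For any $\FF_0$-measurable choice of the label $0$, the processes
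\[
B_i(t)=X_i(t)-X_i(0)-\int_0^tb_i(X(s))\,ds\qquad(t\ge0)
\]
are independent $\{\FF_t\}$-Brownian motions.
\end{lemma}

\begin{proof}
Take $\varphi\in C_0^\infty((1,2))$ with $\varphi\ge0$ and $\varphi=1$ on an interval. Take $\Phi\in C_0^\infty((-1,1))$ with $\Phi(0)=1$. The continuous function $\Phi(\la\varphi(\cdot/R),\sss\ra)$ equals one if $\sss$ has no point in $(R,\infty)$. As $R\to\infty$, its $L^2$-norm tends to zero and its energy is $O(1/R)$. Hence the configurations that are bounded above form a set of zero capacity, and likewise for those bounded below. The first assertion now follows from the vague continuity of $\XX$.

Fix $a<a'$, a small $\delta>0$, and $n\ge1$. Let $\varphi_1\ge0$ be smooth, equal to one within distance $\delta$ of $\{a,a'\}$, and zero beyond distance $2\delta$. Let $\varphi_2\in C_0^\infty((a,a'))$ equal one on $[a+\delta,a'-\delta]$. Consider the algebra of functions
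\[
u(\sss)=\Phi(\la\varphi_1,\sss\ra,\la\varphi_2,\sss\ra)\,g(y_1,\dots,y_n).
\]
Here $\Phi\in C_0^\infty((-\frac12,\frac12)\times(n-\frac12,n+\frac12))$, $g$ is a polynomial, and $y_1\le\dots\le y_n$ are the points in $(a,a')$. Where the first factor is nonzero, there are exactly $n$ such points, and no point is within distance $\delta$ of $\{a,a'\}$. The second factor is a symmetric Lipschitz function of the unordered points. Mollifying it shows that $u\in\dom$, with the gradient computed in the usual way at simple configurations.

Let $v\in\dom_\circ$, and apply (A3) in a large interval. On the chamber of ordered points, $u$ is smooth up to the boundary. The conditional density vanishes on the walls $x_i=x_{i+1}$, and its logarithmic derivative in $x_i$ is $2b_i$. Integration by parts therefore gives
\[
\E(u,v)=-\int v\,\mathcal Lu\,d\mu,\qquad
\mathcal Lu=\sum_i\Big(\frac12\partial_i^2u+b_i\partial_iu\Big)\in L^1(\mu).
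\]
By truncating approximating sequences, we extend this identity to all bounded $v\in\dom$. Taking $v=T_sv_0$ with $v_0$ bounded and integrating in $s$, we obtain $T_tu-u=\int_0^tT_s\mathcal Lu\,ds$. Thus
\[
M^u_t=u(\XX_t)-u(\XX_0)-\int_0^t\mathcal Lu(\XX_s)\,ds
\]
is a continuous martingale. Applying this also to products, we find that $M^u$ and $M^{u'}$ have cross variation $\int_0^t\sum_l\partial_lu\,\partial_lu'(\XX_s)\,ds$.

Fix $i$ and $j$. The space of ordered sequences is covered by countably many open sets, on each of which $x_i$ and $x_j$ agree with two such functions $u$ and $u'$. At the simple configurations of such a set, $\mathcal Lu=b_i$ and $\sum_l\partial_lu\,\partial_lu'=\delta_{ij}$. The configuration $\XX_s$ is simple for a.e.\ $s$. Localizing by stopping times subordinate to this cover, we see that the $B_i$ are continuous local martingales with cross variations $\delta_{ij}t$. L\'evy's theorem completes the proof.
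\end{proof}

\section{Linearization of the labeled dynamics}\label{s:3}

From now on, fix $1<p<\min\{2,1+\beta\}$. Let $w_i(t)=X_i(t)-i$. For a sequence $v$, set
\[
(\nabla v)_i=v_i-v_{i-1},\qquad(\mathcal Av)_i=\frac\beta2\sum_{k\ne0}\frac{v_{i+k}-v_i}{k^2}.
\]
The identity $\frac1G-\frac1k=-\frac{G-k}{k^2}+\frac{(G-k)^2}{k^2G}$ gives
\begin{equation}\label{:lin}
b=\mathcal Aw-\nabla\Pi .
\end{equation}

Let $S_t$ be the random walk on $\Z$ generated by $\mathcal A$ and started at $0$, and let $K_t$ be its law. With $c=\pi\beta/2$, the Fourier transform of $K_t$ is $\exp\{-t(c|\lambda|-\beta\lambda^2/4)\}$ for $|\lambda|\le\pi$. Hence $S_t/t$ converges to the Cauchy law with transform $e^{-c|\lambda|}$. Also, $K_t(0)\le C/(1+t)$ and $P(|S_t|\ge R)\le Ct/R$. In particular, $E|S_t|^{1/2}\le Ct^{1/2}$.

Symmetric unimodal laws on $\Z$ are closed under convolution, and the jump law becomes unimodal once we add jumps of size zero. Thus $K_t$ is symmetric and unimodal. It follows that, for $R\ge1$,
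\begin{equation}\label{:K}
\begin{gathered}
K_t(i)\le\frac{C(1+t)}{(1+t)^2+i^2},\qquad
\|\nabla K_t\|_{\ell^1}+\|K_t\|_{\ell^2}^2\le\frac C{1+t},\\
\sum_{|i|>R}|\nabla K_t(i)|\le\frac{C(1+t)}{R^2}.
\end{gathered}
\end{equation}

Let $\PP^0$ be the Palm measure of $\PP$ with respect to the points of $\XX_0$, labeled so that $X_0(0)=0$. The $B_i$ remain independent Brownian motions under $\PP^0$. The map $X_j(0)\mapsto X_{j+i}(t)$ is a translation-equivariant bijection from $\XX_0$ to $\XX_t$. By the mass transport principle,
\begin{equation}\label{:mtp}
(X_{i+k}(t)-X_i(t))_{k\in\Z}\text{ has law $\mu^0$ under $\PP^0$, for all $i$ and $t$.}
\end{equation}
Hence \eqref{:gap} and \eqref{:force} hold at every time.

The operator $\mathcal A$ is bounded on the space with norm $\sum_i(1+|i|)^{-3/2}|v_i|$. By these moment bounds, a.s.\ $w(0)$ belongs to this space, $b$ and $\Pi$ are locally integrable paths in it, and $B$ is a continuous path in it. Solving the linear equation given by Lemma \ref{l:isde} and \eqref{:lin}, we obtain
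\begin{equation}\label{:duh}
w(t)=K_t*w(0)-\int_0^t\nabla K_{t-s}*\Pi(s)\,ds+\int_0^tK_{t-s}*dB(s).
\end{equation}
The last term is a Wiener integral. It equals $B(t)+\int_0^t\mathcal AK_{t-s}*B(s)\,ds$, so it is also a pathwise linear function of $B$. We set
\[
F(i,t)=(K_t*w(0))_i .
\]

\begin{lemma}\label{l:F}
Under $\PP^0$, for $t'\ge t\ge1$,
\begin{equation}\label{:F}
\|F(i,t)-F(i',t')\|_p\le C\Big(\frac{|i-i'|+t'-t}{t}\Big)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Delta=|i-i'|+t'-t$ and $\varphi_s=K_{t+s}(i-\cdot)-K_{t'+s}(i'-\cdot)$. By \eqref{:K},
\[
\|K_a(\cdot+k)-K_a\|_{\ell^1}\le\min\{2,C|k|/a\}\le C(|k|/a)^{1/2}.
\]
Averaging over the increment $S_{t'-t}$ gives $\|\varphi_s\|_{\ell^1}\le C(\Delta/(t+s))^{1/2}$. We may also split off a convolution factor $K_{(t+s)/2}$ before using this estimate. This yields
\[
\|\nabla\varphi_s\|_{\ell^1}\le C\Delta^{1/2}(t+s)^{-3/2},\qquad
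\|\varphi_s\|_{\ell^2}^2\le C\Delta(t+s)^{-2}.
\]
Because $\sum_k\varphi_0(k)=0$, the law of $\sum_k\varphi_0(k)w_k(T)$ does not depend on $T$, by \eqref{:mtp}. Hence \eqref{:duh} bounds the left-hand side of \eqref{:F} by
\[
C\sum_k|\varphi_T(k)|\sqrt{\log(2+|k|)}+C\int_0^T\|\nabla\varphi_s\|_{\ell^1}ds+\Big(\int_0^T\|\varphi_s\|_{\ell^2}^2ds\Big)^{1/2}.
\]
The last two terms are at most $C(\Delta/t)^{1/2}$. By the Cauchy--Schwarz inequality and \eqref{:K}, the first is $O(T^{-1/4}\sqrt{\log T})$. Let $T\to\infty$.
\end{proof}

We now return to $\PP$, and choose the labels so that $F$ is of order one on a given scale. For an integer $L\ge2$, let $z_i=i+F(i,L)$. A shift of the labels only reindexes this sequence. We have
\[
z_{i+1}-z_i=\sum_jK_L(j)G_{i+j,1}(0)>0,
\]
and $z_i\to\pm\infty$ as $i\to\pm\infty$. Thus there is a unique labeling with $z_0\le0<z_1$, and it depends only on $\XX_0$. We call it the \emph{labeling at scale $L$}.

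\begin{lemma}\label{l:label}
Under $\PP$ with the labeling at scale $L$, the following hold, with constants independent of $L$.
\\(1) The bounds \eqref{:gap} and \eqref{:force} hold at every time. Moreover, \eqref{:F} holds and $\|F(0,L)\|_p\le C$.
\\(2) $\|w_i(t)\|_p\le C\log(L+|i|)$ for $0\le t\le L$.
\\(3) For each $A$, $\max_{|i|\le AL}\PP(\sup_{0\le t\le L}|w_i(t)|>L/2)\to0$ as $L\to\infty$.
\end{lemma}

\begin{proof}
Let $H\ge0$ be a functional of the labeled path that is invariant under spatial translations. Campbell's formula gives
\[
\EE[H]=\EE^0\Big[H\int1\{z_0+x\le0<z_1+x\}\,dx\Big]=\EE^0[(z_1-z_0)H].
\]
The density $z_1-z_0$ is an average of gaps, so it is bounded in every $L^q(\PP^0)$, uniformly in $L$. We apply H\"older's inequality and the bounds under $\PP^0$ with slightly larger exponents. Since $|F(0,L)|=|z_0|\le z_1-z_0$, this proves (1).

Writing $w_i(0)=z_0+\sum_jK_L(j)(w_i(0)-w_j(0))$, we get $\|w_i(0)\|_p\le C\sqrt{\log(L+|i|)}$. Then (2) follows from \eqref{:duh} and \eqref{:K}.

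By (2), Lemma \ref{l:isde}, and $\|b_i\|_p\le C$, the supremum of $|w_i|$ over a unit subinterval of $[0,L]$ has $L^p$-norm at most $C_A\log L$. The probability in (3) is therefore at most $C_AL(L^{-1}\log L)^p$, which tends to zero.
\end{proof}

\section{Coupling of Gaussian fields}\label{s:4}

Let $\mathbb S=\R\times(0,1)$, with coordinates $(x,s)$. For a Lipschitz function $\psi$ with compact support in $\mathbb S$, set
\[
e_\psi=\partial_s\psi+c|\partial_x|\psi\in L^2(\mathbb S),
\]
where $|\partial_x|$ is the Fourier multiplier $|\lambda|$. Then
\begin{equation}\label{:green}
\psi(\cdot,s)=\int_0^se^{-c(s-s')|\partial_x|}e_\psi(\cdot,s')\,ds' .
\end{equation}
In the $L^2$ inner product of $e_\psi$ and $e_{\psi'}$, the cross terms form a total derivative in $s$. Therefore
\begin{equation}\label{:ip}
(\psi,\psi'):=\int_{\mathbb S}e_\psi e_{\psi'}=\int_{\mathbb S}\big(\partial_s\psi\,\partial_s\psi'+c^2\partial_x\psi\,\partial_x\psi'\big).
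\end{equation}
This inner product is invariant under translations and dilations of the plane.

The next lemma shows that any continuous function can be absorbed, outside a set of small measure, by a coupling that preserves the Gaussian law exactly.

\begin{lemma}\label{l:gauss}
Let $Q\subset\mathbb S$ be a compact rectangle, $f\in C(Q)$, and $\epsilon>0$. There exist $\psi_1,\dots,\psi_n$, orthonormal for \eqref{:ip}, and a coupling $(Z,Z')$ of two standard Gaussian vectors in $\R^n$, such that $Z'-Z$ takes finitely many values and
\[
E\int_Q\Big|f+\sum_{j=1}^n(Z_j'-Z_j)\psi_j\Big|\wedge1\le\epsilon .
\]
\end{lemma}

\begin{proof}
Call a random function $g=f+\sum_j(Z_j'-Z_j)\psi_j$ admissible if the $\psi_j$ and $(Z,Z')$ are of the kind described, and the $\psi_j$ are locally affine off a finite union of segments. We allow $n=0$. Put $V(g)=E\int_Q|g|^{1/2}$.

On $[-1,1]^2$, let $\psi_*(x,s)=\min\{1,\,2-2\max(|x|,|s|)\}$, and let $\kappa=(\psi_*,\psi_*)^{1/2}$. For a square $\Sigma$, let $\psi_\Sigma$ be the copy of $\psi_*$ rescaled to $\Sigma$. It has norm $\kappa$, takes values in $[0,1]$, and equals one on a quarter of $\Sigma$.

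For $a\in\R$, we couple two standard Gaussian variables $\zeta$ and $\zeta'$ by one Metropolis step. That is, we propose $\zeta\pm\kappa a$ with a fair sign, and accept with probability $\min\{1,\gamma(\zeta\pm\kappa a)/\gamma(\zeta)\}$, where $\gamma$ is the Gaussian density. Then $\zeta'-\zeta=\iota\kappa a$ with $\iota\in\{-1,0,1\}$, and
\[
P(\iota=1)=P(\iota=-1)=\tau(a):=P(\zeta>\kappa|a|/2).
\]

Let $g$ be admissible and $\delta>0$. Since $g$ takes finitely many values in $C(Q)$, we can choose finitely many disjoint deterministic squares $\Sigma\subset Q$ as follows. They avoid the segments, they cover $Q$ up to area $\delta$, and $g$ oscillates by at most $\delta$ on each. The functions $\psi_\Sigma/\kappa$ are orthonormal. They are also orthogonal to each $\psi_j$, because the gradient of $\psi_j$ is constant on $\Sigma$.

Let $a_\Sigma$ be the value of $g$ at the center of $\Sigma$. Given $(Z,Z')$, sample independent pairs $(\zeta_\Sigma,\zeta_\Sigma')$ as above with $a=a_\Sigma$. Both extended vectors are again standard Gaussian. Hence
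\[
\tilde g=g+\sum_\Sigma(\zeta_\Sigma'-\zeta_\Sigma)\psi_\Sigma/\kappa
\]
is admissible. On $\Sigma$, it is within $\delta$ of $a_\Sigma(1+\iota_\Sigma\psi_\Sigma)$. For $0\le y\le1$,
\[
E|a(1+\iota y)|^{1/2}=|a|^{1/2}\Big\{1-\tau(a)\big(2-\sqrt{1+y}-\sqrt{1-y}\big)\Big\}.
\]
The expression in the inner parentheses is nonnegative, and equals $2-\sqrt2$ at $y=1$. Letting $\delta\to0$, we obtain
\[
\inf V\le V(g)-\frac{2-\sqrt2}4\,E\int_Q\tau(g)|g|^{1/2},
\]
where the infimum is over all admissible functions.

Take a minimizing sequence $g_m$. Then $E\int_Q\tau(g_m)|g_m|^{1/2}\to0$. So, for any $0<\delta<R$, the expected area of $\{\delta\le|g_m|\le R\}$ tends to zero. The expected area of $\{|g_m|>R\}$ is at most $V(g_m)/\sqrt R$. Hence $E\int_Q|g_m|\wedge1\to0$.
\end{proof}

\section{Coupling of the dynamics in a box}\label{s:5}

Fix a sequence $\varphi_n\in C_0^1(\R)$ that separates configurations. Define a continuous metric on $\WW$ by
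\[
d(\ww,\ww')=\sum_{n\ge1}2^{-n}\int_\R e^{-|t|}\big(|\la\varphi_n,\ww_t\ra-\la\varphi_n,\ww'_t\ra|\wedge1\big)\,dt .
\]
For integers $A$ and $L$, let $J=[-AL,AL)$ and $\Lambda=(J\times[0,L))\cap\Z^2$. Label $\XX$ at scale $L$. Let $B'=(B_i')_{i\in\Z}$ be Brownian motions and $U$ a uniform random variable, all independent of one another and of $\XX$. For $0\le t\le L$, set
\begin{equation}\label{:Bt}
\tilde B_i(t)=\int_0^t1_J(X_i(s))\,dB_i(s)+\int_0^t1_{J^c}(X_i(s))\,dB_i'(s).
\end{equation}
These are independent Brownian motions, independent of $\FF_0$. They use the noise of $\XX$ only inside the box.

\begin{theorem}\label{t:box}
For every $\epsilon>0$, there exist $A$, $L$, and a measurable map $\Psi$ such that $\YY=\Psi(\XX_0,\tilde B,U)$ has the following properties.
\\(1) $\YY$ has law $\PP$ and is independent of $\XX_0$.
\\(2) $|\Lambda|^{-1}\sum_{z\in\Lambda}E[d(\theta_z\XX,\theta_z\YY)]\le\epsilon$.
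\end{theorem}

Let $D\ge3$ be an integer, and put
\[
M=D^2,\qquad A=M+D+3,\qquad Q=[-M,M]\times[1/D,1-1/D].
\]
We shall let $L\to\infty$ first and $D\to\infty$ afterwards. Superscripts $X$ and $Y$ indicate the process to which a quantity refers.

We construct $\YY$ in three steps. All auxiliary randomness is taken from $U$.

\smallskip\noindent\emph{Step 1: the initial state.} Sample $\YY_0$ from $\mu$, independently of $(\XX,B')$, and label it at scale $L$. For $(x,s)\in Q$, let
\[
f_L(x,s)=F^Y(\lfloor Lx\rfloor,Ls)-F^X(\lfloor Lx\rfloor,Ls).
\]
This function depends only on $(\XX_0,\YY_0)$. By Lemma \ref{l:label} (1), for $L\ge D$ and $z,z'\in Q$,
\[
E|f_L(z)|\le C_D,\qquad E|f_L(z)-f_L(z')|\le C_D(|z-z'|+1/L)^{1/2}.
\]
Approximate $f_L$ by a step function on a fixed fine grid, truncate and round its values, and approximate each resulting step function in $L^1(Q)$ by a continuous one. This gives a finite subset of $C(Q)$, independent of $L$, and a measurable choice $f=f(\XX_0,\YY_0)$ from it, such that for all large $L$,
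\begin{equation}\label{:net}
E\int_Q|f_L-f|\wedge1\le1/D .
\end{equation}
For each member of this finite set, fix the functions $\psi_j$ and the coupling given by Lemma \ref{l:gauss} with error $1/D$.

\smallskip\noindent\emph{Step 2: the noise.} Extend $\tilde B$ to a white noise $\Xi$ on $\mathbb S$, independent of $(\XX_0,\YY_0)$, such that
\[
\tilde B_i(t)=L\,\Xi\big([i/L,(i+1)/L)\times(0,t/L)\big).
\]
Take the functions $\psi_j$ associated with $f$, and put $Z_j=\Xi(e_{\psi_j})$. By \eqref{:ip}, $Z$ is standard Gaussian given $(\XX_0,\YY_0)$. Sample $Z'$ from its conditional law given $Z$ in the chosen coupling, and set
\[
\psi=\sum_j(Z_j'-Z_j)\psi_j,\qquad h=e_\psi .
\]
The function $\psi$ ranges over a finite set that does not depend on $L$, and
\begin{equation}\label{:cancel}
E\int_Q|f+\psi|\wedge1\le1/D .
\end{equation}
Adding $h$ to $\Xi$ replaces the coordinates $Z$ by $Z'$ and leaves the orthogonal component unchanged. Hence $\Xi+h$ is a white noise given $(\XX_0,\YY_0)$. Consequently,
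\[
B^Y_i(t)=\tilde B_i(t)+\int_0^th_i(s)\,ds,\qquad h_i(s)=\int_{i/L}^{(i+1)/L}h(x,s/L)\,dx,
\]
are independent Brownian motions on $[0,L]$, independent of $(\XX_0,\YY_0)$.

\smallskip\noindent\emph{Step 3: the path.} Sample $\YY$ from the regular conditional law of $\XX$ given $(\XX_0,B|_{[0,L]})$, evaluated at $(\YY_0,B^Y)$. Given $\XX_0$, the pair $(\YY,B^Y)$ then has the unconditional law of $(\XX,B|_{[0,L]})$. This proves Theorem \ref{t:box} (1). It also shows that the ISDE, \eqref{:duh}, and Lemma \ref{l:label} hold for $(\YY,B^Y)$. No pathwise uniqueness is needed.

\medskip
Let $u_i=Y_i-X_i$. Let $\Omega_L$ be the event that $|w_i^X(t)|$ and $|w_i^Y(t)|$ are at most $L/2$ for all $0\le t\le L$, when $i=\pm ML$ or $i=\pm(M+D+2)L$. By Lemma \ref{l:label} (3), $P(\Omega_L)\to1$. Since the particles are ordered,
\begin{equation}\label{:same}
\tilde B_i=B_i\text{ on }[0,L]\quad\text{for }|i|\le(M+D+2)L,\text{ on }\Omega_L .
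\end{equation}

We first show that the nonlinear terms in \eqref{:duh} nearly agree for the two processes.

\begin{lemma}\label{l:press}
There exists $\nu>0$ such that, for large $L$,
\[
\frac1{L^2}\sum_{|i|\le(M+D)L}\int_0^LE\big[1_{\Omega_L}|\Pi^Y_i(t)-\Pi^X_i(t)|\big]\,dt\le C_DL^{-\nu}.
\]
\end{lemma}

\begin{proof}
Let $\chi_i$ equal one for $|i|\le(M+D+1)L$ and zero for $|i|\ge(M+D+2)L$, with linear interpolation in between. Let $\varrho(y)=\sqrt{1+y^2}$. On $\Omega_L$, by \eqref{:same}, each $u_i$ with $\chi_i\ne0$ is absolutely continuous, with derivative $h_i+b_i^Y-b_i^X$. Hence, for a.e.\ $t$,
\begin{align*}
\frac d{dt}\sum_i\chi_i\varrho(u_i)={}&\sum_i\chi_i\varrho'(u_i)h_i
+\sum_{i,k}\chi_i\big(\varrho'(u_{i+k})-\varrho'(u_i)\big)(\sigma^Y_{i,k}-\sigma^X_{i,k})\\
&+\sum_{i,k}(\chi_{i+k}-\chi_i)\varrho'(u_{i+k})(\sigma^Y_{i,k}-\sigma^X_{i,k}).
\end{align*}
All sums converge absolutely by \eqref{:force}. We have
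\[
\sigma^Y_{i,k}-\sigma^X_{i,k}=-\frac\beta2\,\frac{u_{i+k}-u_i}{G^X_{i,k}G^Y_{i,k}},
\]
so every term in the second sum is nonpositive. We retain only $k=1$ there, and set
\[
\Gamma_i=\frac{(u_{i+1}-u_i)(\varrho'(u_{i+1})-\varrho'(u_i))}{G^X_{i,1}G^Y_{i,1}}\ge0 .
\]

We integrate over $[0,L]$ and use $|\varrho'|\le1$. The initial value has expectation at most $C_DL\log L$. The term containing $h$ contributes at most $L\int_{[-A,A]\times(0,1)}|h|\le C_DL$. Since $\sum_i|\chi_{i+k}-\chi_i|\le C_D\min\{k,L\}$, the last sum contributes at most $C_DL(\log L)^2$ in expectation, by \eqref{:force}. Therefore
\begin{equation}\label{:energy}
E\Big[1_{\Omega_L}\int_0^L\sum_i\chi_i\Gamma_i\,dt\Big]\le C_DL(\log L)^2 .
\end{equation}

For the rest of the proof, choose $t$ uniformly from $[0,L]$ and $i$ uniformly from $\{|i|\le(M+D)L\}$, independently of everything else. Call $j$ bad if $\Gamma_j>L^{-3/4}$, or if one of
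\[
|u_j|,\quad|u_{j+1}|,\quad(G^X_{j,1})^{\pm1},\quad(G^Y_{j,1})^{\pm1}
\]
exceeds $L^{1/20}$. For each fixed $|m|\le L$, Markov's inequality, \eqref{:energy}, and Lemma \ref{l:label} give
\[
P(\Omega_L,\ i+m\text{ is bad})\le C_DL^{-1/30}.
\]
We have $\varrho''\ge L^{-3/20}/3$ on $[-L^{1/20},L^{1/20}]$. Thus, if $j$ is not bad,
\[
|u_{j+1}-u_j|^2\le3L^{3/20}L^{1/10}L^{-3/4}=3L^{-1/2}.
\]

Let $N=\lfloor L^{1/60}\rfloor$. The event that $\Omega_L$ occurs and some $j$ with $|j-i|\le N$ is bad has probability at most $C_DL^{-1/60}$. By H\"older's inequality and $\|\Pi_i\|_p\le C$, it contributes at most $C_DL^{-(1-1/p)/60}$ to the expectation of $|\Pi_i^Y-\Pi_i^X|$.

Suppose that no such $j$ is bad, and let $j\le i<j+k$ with $k\le N$. Then $G^X_{j,k}$ and $G^Y_{j,k}$ are at least $L^{-1/20}$ and differ by at most $2kL^{-1/4}$. The derivative of $G\mapsto(G-k)^2/(k^2G)$ is $k^{-2}-G^{-2}$. Hence $|r^Y_{j,k}-r^X_{j,k}|\le CkL^{-3/20}$. These terms contribute at most $CN^3L^{-3/20}\le CL^{-1/10}$ in total. Finally, by \eqref{:force}, the terms with $k>N$ contribute at most $CN^{-1}\log(N+1)$ in expectation.
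\end{proof}

\begin{lemma}\label{l:close}
With $C$ independent of $D$,
\[
\limsup_{L\to\infty}\frac1{|Q|}E\int_Q|u_{\lfloor Lx\rfloor}(Ls)|\wedge1\,dx\,ds\le\frac CD .
\]
\end{lemma}

\begin{proof}
Subtract the two instances of \eqref{:duh}. At the index $\lfloor Lx\rfloor$ and time $t=Ls$, we get $u=f_L+I_1-I_2+I_3$, where
\begin{gather*}
I_1=\int_0^tK_{t-t'}*(h_j(t'))_j\,dt',\qquad
I_2=\int_0^t\nabla K_{t-t'}*(\Pi^Y-\Pi^X)(t')\,dt',\\
I_3=\int_0^tK_{t-t'}*d(\tilde B-B)(t').
\end{gather*}

Let $h^L$ be obtained by averaging $h$ in $x$ over the cells $[i/L,(i+1)/L)$, and let $k^L_s$ be the law of $S_{Ls}/L$. Then
\[
I_1(\cdot,s)=\int_0^sk^L_{s-s'}*h^L(\cdot,s')\,ds'.
\]
Convolution with $k^L_s$ is a contraction on $L^2(\R)$, and it converges strongly to $e^{-cs|\partial_x|}$. By \eqref{:green} and dominated convergence, $I_1\to\psi$ in $L^2(Q)$. This is uniform over the finitely many values of $\psi$. From \eqref{:net} and \eqref{:cancel},
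\[
\limsup_{L\to\infty}E\int_Q|f_L+I_1|\wedge1\le2/D .
\]

In $I_2$, consider first the terms involving $\Pi_j$ with $|j|\le(M+D)L$. Since $\int_0^L\|\nabla K_t\|_{\ell^1}dt\le C\log L$, Lemma \ref{l:press} bounds their average absolute contribution on $\Omega_L$ by $C_DL^{-\nu}\log L$. The other indices are at distance more than $DL$ from $\lfloor Lx\rfloor$. By \eqref{:K} and \eqref{:force}, their contribution has $L^1$-norm at most
\[
C\int_0^L\frac{1+t}{(DL)^2}\,dt\le\frac C{D^2}.
\]

By \eqref{:same}, on $\Omega_L$ only indices at distance more than $DL$ contribute to $I_3$. The martingales $\tilde B_j-B_j$ are orthogonal, and their quadratic variations grow at rate at most $2$. Hence
\[
E[1_{\Omega_L}I_3^2]\le2\int_0^L\sum_{|j|>DL}K_t(j)^2\,dt\le\frac C{D^3}.
\]
Combining these bounds with $P(\Omega_L)\to1$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:box}]
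It remains to prove (2). For $\varphi\in C_0^1(\R)$,
\[
\sum_{a\in\Z}|\varphi(x-a)-\varphi(y-a)|\le C_\varphi(|x-y|\wedge1).
\]
On $\Omega_L$, for large $L$, no particle with $|i|\ge ML$ meets the support of $\varphi(\cdot-a)$ when $|a|\le(M-1)L$ and $0\le t\le L$. By Lemma \ref{l:close}, the average of
\[
E\big[|\la\varphi(\cdot-a),\XX_t\ra-\la\varphi(\cdot-a),\YY_t\ra|\wedge1\big]
\]
over these integers $a$ and over $t\in[L/D,L-L/D]$ is at most $C_\varphi/D+o(1)$. The rest of the box is a fraction $O(1/D)$ of it. The function $\sum_{m=0}^{L-1}e^{-|t-m|}$ is bounded by $3$, and its integral outside $[0,L]$ is $O(1)$. Therefore
\[
\limsup_{L\to\infty}\frac1{|\Lambda|}\sum_{z\in\Lambda}E[d(\theta_z\XX,\theta_z\YY)]\le\sum_{n\ge1}2^{-n}\min\{2,C_{\varphi_n}/D\}.
\]
The right-hand side tends to zero as $D\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{t:1}}\label{s:6}

A $\Z^k$-action is called Bernoulli if it is isomorphic to the shift of an i.i.d.\ field. For two stationary fields with the same finite alphabet, $\bar d$ is the infimum, over stationary couplings, of the probability of disagreement at the origin. We use the following results of Ornstein and Weiss \cite{OW} for $k=1,2$. The last three are also stated in \cite[Sections 2 and 6]{SO}.

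\smallskip\noindent(B1) A finite-valued factor of an i.i.d.\ field on $\Z^k$ is Bernoulli.

\noindent(B2) Finite-valued Bernoulli fields form a closed set for $\bar d$.

\noindent(B3) A $\Z^k$-action generated by an increasing sequence of Bernoulli factors is Bernoulli.

\noindent(B4) If the restriction of an $\R^k$-action to $\Z^k$ is Bernoulli with infinite entropy, then the $\R^k$-action is isomorphic to that of the Poisson point process on $\R^k$.

\begin{lemma}\label{l:bern}
For every finite-valued Borel function $\alpha$ on $\WW$, the field $(\alpha(\theta_z\XX))_{z\in\Z^2}$ is Bernoulli.
\end{lemma}

\begin{proof}
Let $\epsilon>0$. By Lusin's theorem, $\alpha$ is continuous on a compact set of probability at least $1-\epsilon$. Its level sets in this compact set are at $d$-distance at least some $\delta>0$ from one another. Apply Theorem \ref{t:box} with error $\epsilon\delta$. Since $\theta_z\XX$ and $\theta_z\YY$ both have law $\PP$,
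\begin{equation}\label{:alpha}
\frac1{|\Lambda|}\sum_{z\in\Lambda}P\big(\alpha(\theta_z\XX)\ne\alpha(\theta_z\YY)\big)\le3\epsilon .
\end{equation}

Take an i.i.d.\ field on $\Z^2$ independent of $\XX$. By Rokhlin's lemma for $\Z^2$ \cite{Con,OW}, it has a factor $\mathcal T\subset\Z^2$ such that the boxes $v+\Lambda$, $v\in\mathcal T$, are disjoint and cover the origin with probability at least $1-\epsilon$. Attach to each $v\in\Z^2$ an independent copy $(B'^{\,v},U^v)$ of $(B',U)$. For $v\in\mathcal T$, define $\tilde B^v$ by \eqref{:Bt} from $\theta_v\XX$ and $B'^{\,v}$, and set
\[
\YY^v=\Psi\big((\theta_v\XX)_0,\tilde B^v,U^v\big).
\]

We claim that, given $\mathcal T$, the paths $\YY^v$ are independent with law $\PP$. Fix $\mathcal T$ and finitely many of its boxes. Among them, let $v=(a,n)$ have the latest starting time $n$. Run the noises attached to each box $v'$ on the time interval of that box. Let $\mathscr G_t$ be generated by $\FF_t$ and the noises $B'^{\,v'}$ up to time $t$.

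All the labelings used in these boxes are $\FF_n$-measurable. The increments after time $n$ of the processes $\tilde B_i^{v'}$ are $\{\mathscr G_t\}$-martingales with deterministic quadratic variations. Their cross variations vanish. Indeed, distinct particles have orthogonal noises, and one particle cannot lie in two disjoint boxes at the same time. By L\'evy's theorem, these increment processes are independent of one another and of $\mathscr G_n$.

Thus $(\tilde B^v,U^v)$ is independent of the $\sigma$-field generated by $\mathscr G_n$ and the pairs $(\tilde B^{v'},U^{v'})$ with $v'\ne v$. Both $(\theta_v\XX)_0$ and the other paths $\YY^{v'}$ are measurable with respect to this $\sigma$-field. By Theorem \ref{t:box} (1), the conditional law of $\YY^v$ given this $\sigma$-field is $\PP$. The claim follows by induction on the number of boxes.

Define $\alpha'_z=\alpha(\theta_{z-v}\YY^v)$ if $z\in v+\Lambda$ for some $v\in\mathcal T$, and let $\alpha'_z$ be a fixed symbol otherwise. By the claim, we obtain a field with the same law if we replace the $\YY^v$ by i.i.d.\ samples from $\PP$ attached to the sites of $\Z^2$. Hence $\alpha'$ is Bernoulli by (B1).

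The pair $(\alpha(\theta_z\XX),\alpha'_z)_{z\in\Z^2}$ is stationary. Each site belongs to $\mathcal T$ with probability at most $1/|\Lambda|$, so \eqref{:alpha} gives $P(\alpha(\XX)\ne\alpha'_0)\le4\epsilon$. Since $\epsilon$ is arbitrary, (B2) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:1}]
Apply Lemma \ref{l:bern} to an increasing sequence of finite partitions generating the Borel $\sigma$-field of $\WW$. By (B3), the action of $\Z^2$ is Bernoulli. By (B4), it remains to show that its entropy is infinite.

Divide $\R$ into $m$ intervals of equal standard Gaussian measure. If $\XX_0$ has no point in $[0,1)$, set $\alpha=0$. Otherwise, let $i$ be the leftmost such particle, and let $\alpha\in\{1,\dots,m\}$ record the interval containing $B_i(1)$. By Lemma \ref{l:isde}, $\alpha$ is a function of $\XX$.

The variables $\alpha\circ\theta_{(a,n)}$ with $n<0$ are $\FF_0$-measurable. Those with $n=0$ use the Brownian motions of distinct particles, so they are independent given $\FF_0$. The entropy of this field is the conditional entropy of $\alpha$ given its lexicographic past, with time ordered first. It is therefore at least $\mu(\sss([0,1))\ge1)\log m$. Let $m\to\infty$.
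\end{proof}

\section{Proof of Theorem \ref{t:2}}\label{s:7}

\begin{proof}[Proof of Theorem \ref{t:2}]
Let $v\ne0$. Cut the plane into strips perpendicular to $v$ of width $|v|$. The restrictions of a Poisson point process to these strips are i.i.d.\ with a non-atomic law, and translation by $v$ shifts them. By Theorem \ref{t:1}, $\theta_v$ is Bernoulli with infinite entropy. Now (1) follows from (B4) with $k=1$.

The map $\ww\mapsto\ww_0$ makes $(\sSS,\mu)$ a factor of the flow $\{\theta_{(a,0)}\}_{a\in\R}$. By (1), (B1), and (B3), the unit translation on $(\sSS,\mu)$ is Bernoulli. Let $\alpha_m$ record the dyadic interval of length $2^{-m}$ containing the leftmost point in $[0,1)$, with an extra symbol if there is no such point. The entropy of the unit translation is at least the conditional entropy of $\alpha_m$ given the configuration outside $[0,1)$. By (A3), with positive probability this interval is occupied and the conditional law of the leftmost point has a density. Hence the conditional entropy tends to infinity with $m$. Applying (B4) proves (2).
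\end{proof}

\begin{remark}\label{r:mix}
For every $\beta>0$ and $t>0$, the strong mixing coefficient between $\XX_0$ and $\XX_t$ takes its largest possible value $1/4$. The argument uses large-scale linear statistics, as does Suzuki's proof that there is no spectral gap for $\beta=2$ \cite{Suz.g}.

Take a nonzero $\varphi\in C_0^\infty(\R)$, and let $H_R(\sss)=\la\varphi(\cdot/R),\sss\ra-R\int\varphi$. By \cite{Leb}, the law of $H_R$ under $\mu$ converges to a nondegenerate centered Gaussian law as $R\to\infty$. With $g_R=\arctan H_R$, the spectral theorem gives
\[
\EE|g_R(\XX_t)-g_R(\XX_0)|^2\le2t\,\E(g_R,g_R)\le\frac tR\int(\varphi')^2\,dx\longrightarrow0 .
\]
Hence $\mu(H_R>0)\to1/2$ and $\PP(H_R(\XX_0)>0,\ H_R(\XX_t)>0)\to1/2$, which proves the assertion.
\end{remark}

\end{document}
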